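\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\comple}{\preccurlyeq}
\DeclareMathOperator{\cl}{cl}

\title{Maximizing $s$-Independent Sets in $r$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of vertices of a hypergraph is $s$-independent if it meets every edge in fewer than $s$ vertices. Keough and Radcliffe maximized the number of $2$-independent sets among $3$-uniform hypergraphs with $n$ vertices and $e$ edges. They conjectured that, for general $s$ and uniformity $r$, a certain lex-like hypergraph is asymptotically optimal.

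We extend their theorem to all $2\le s<r$. For every $n$ and $e$, some optimal hypergraph is described, up to a bounded correction, by a condition on boundedly many vertices and a single lex segment. For a constant $K=K(r,s)$, the conjectured hypergraph is within one independent set of the optimum when $e\ge Kn^{s-1}$, and within $K$ when $e\ge Kn^{s-2}$. The latter range is sharp: for every $2\le s<r$ the conjecture fails for some $e=\Theta(n^{s-2})$.
\end{abstract}

\maketitle

\section{Introduction}

The largest possible number of independent sets is known for several natural classes of graphs. Regular graphs are handled by the theorem of Kahn \cite{Kahn} and Zhao \cite{Zhao}. When only the order and size are fixed, the Kruskal--Katona theorem \cite{Katona,Kruskal} shows that the lex graph is best. In an $r$-uniform hypergraph, or \emph{$r$-graph}, there is a whole scale of notions of independence.

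\begin{defi}
A set $I$ of vertices of an $r$-graph $\cH$ is \emph{$s$-independent} if $|I\cap E|<s$ for every edge $E$. The number of such sets is $i_s(\cH)$.
\end{defi}

Among $r$-graphs of given order and size, the lex $r$-graph maximizes $i_r$ and the colex $r$-graph maximizes $i_1$ (see \cite{KR}). For intermediate $s$, Cutler and Radcliffe \cite{CR} obtained an asymptotic bound from hypergraph regularity. Keough and Radcliffe \cite{KR} solved the case $(r,s)=(3,2)$: apart from five persistent exceptions and finitely many with at most $31$ vertices, the maximum is attained by a $(2,3,1)$-lex hypergraph or a slight modification of one. We know of no exact result for any other pair with $1<s<r$.

\subsection{Our problem}

Fix $2\le s<r$, and let $f(n,e)$ be the maximum of $i_s(\cH)$ over $r$-graphs with $n$ vertices and $e$ edges. By passing to the $s$-shadow, one sees that $f(n,e)$ is also the largest number of independent sets in an $s$-graph on $n$ vertices with at least $e$ cliques of size $r$.

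The natural candidate is the $r$-graph $\cP(n,e)$ defined in Section~\ref{sec:orders}. As a strengthening of the bound in \cite{CR}, Keough and Radcliffe conjectured that for fixed $\eta>0$,
\begin{equation}\label{eq:conj}
f(n,e)\le(1+o(1))\,i_s(\cP(n,e))\qquad\text{whenever } e<(1-\eta)\tbinom nr .
\end{equation}
Here is a summary of our results; precise statements are in Section~\ref{sec:results}.

\begin{mainthm}
For all $2\le s<r$ there is a constant $K$ with the following properties. For every $n$ and $e$, the maximum $f(n,e)$ is attained by a hypergraph arising from a $K$-lex style downset. For $n\ge K$, the difference $f(n,e)-i_s(\cP(n,e))$ is at most $1$ if $e\ge Kn^{s-1}$, and at most $K$ if $e\ge Kn^{s-2}$. For smaller $e$ the difference is zero unless $e$ has order $n^j$ for an integer $0\le j\le s-2$. For some $e$ of order $n^{s-2}$, inequality \eqref{eq:conj} is false.
\end{mainthm}

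We also give a formula for $f(n,e)$ that is exact for all but a vanishing proportion of the values of $e$. The constant $K$ comes from a compactness argument and we do not compute it. In particular, when $(r,s)=(3,2)$ the list of exceptions in \cite{KR} is more explicit than ours.

From \cite{KR} we take the reduction to shifted hypergraphs, the language of downsets, cost and space, and the strategy of improving a downset by local moves. Describing a shifted family by generating sets goes back to Ahlswede and Khachatrian \cite{AK}, and approximating extremal families by juntas to Dinur and Friedgut \cite{DF}.

Sections~\ref{sec:orders} and~\ref{sec:shifted} contain the definitions needed for Section~\ref{sec:results}. Section~\ref{sec:counting} turns the problem into an optimization over downsets, and Section~\ref{sec:cliques} proves some refinements of the Kruskal--Katona bound. The local moves are in Section~\ref{sec:moves}. We prove the positive results in Section~\ref{sec:proof} and give the counterexamples in Section~\ref{sec:exceptions}.

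\subsection{Conventions}
\begin{itemize}
\item Throughout, $d=r-s$ and $W=\binom rd$. Unlike \cite{KR}, we take $[n]=\{1,\dots,n\}$.
\item The elements of a set $A$ are $a_1<a_2<\cdots$. Its \emph{height} is its largest element. A \emph{prefix} of $A$ is a set $\{a_1,\dots,a_p\}$ with $p\ge0$.
\item A hypergraph is identified with its set of edges.
\end{itemize}

\section{Orderings and $\pi$-lex Hypergraphs}\label{sec:orders}

Let $A\ne B$ be sets of the same size. Then $A$ precedes $B$ in \emph{lex} order if $\min(A\triangle B)\in A$, and in \emph{colex} order if $\max(A\triangle B)\in B$. For a permutation $\pi$, the \emph{$\pi$-lex} order of \cite{KR} compares the sequences $(a_{\pi_1},a_{\pi_2},\dots)$ lexicographically. All of these orders extend the \emph{compression} order, in which $A\comple B$ if $a_i\le b_i$ for every $i$. The words above, below, downset and upset always refer to $\comple$.

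\begin{defi}
The $r$-graph $\cP(n,e)$ consists of the first $e$ members of $\binom{[n]}r$ in the $(d+1,\dots,r,1,\dots,d)$-lex order.
\end{defi}

The permutation is misprinted in the conjecture in the arXiv version of \cite{KR}. The one above agrees with all the special cases discussed there.

\section{Shifted Hypergraphs}\label{sec:shifted}

A uniform hypergraph is \emph{shifted} if it is a downset. For $I\subseteq[n]$ with $|I|\ge s$, let $I_s$ consist of the $s$ smallest elements of $I$. Let $E_0(I)$ be the union of $I_s$ with the $d$ smallest elements of $[n]\setminus I_s$. Note that $E_0(I)\supseteq[d]$.

\begin{lem}[Keough and Radcliffe {\cite[Sections 3 and 5]{KR}}]\label{lem:KR}
The maximum $f(n,e)$ is attained by a shifted $r$-graph. In a shifted $r$-graph $\cH$, a set $I$ with $|I|\ge s$ is $s$-independent if and only if $E_0(I)\notin\cH$.
\end{lem}

Let $B_n$ be the family of $s$-subsets of $\{d+1,\dots,n\}$, which we call \emph{cells}. A shifted $r$-graph $\cH$ has the downset
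\[
D(\cH)=\{A\in B_n:[d]\cup A\in\cH\}.
\]
Conversely, for a downset $D\subseteq B_n$, let $\cH(D)$ consist of the $r$-sets whose $s$ largest elements form a cell of $D$. This is the largest shifted $r$-graph with downset $D$.

We call $D$ \emph{optimal} for $(n,e)$ if $|\cH(D)|\ge e$ and $i_s(\cH(D))=f(n,e)$. In that case any $e$ edges of $\cH(D)$ form an extremal $r$-graph.

\section{Formal Statement of Main Results}\label{sec:results}

The \emph{block} $B_n(P)$ is the set of cells with prefix $P$. It is an interval in lex order, and $B_n(\emptyset)=B_n$.

\begin{defi}
A downset $J\subseteq B_n$ is a \emph{$K$-junta} if membership of a cell $A$ in $J$ depends only on $A\cap[K]$. A downset is \emph{$K$-lex style} if it is obtained from a $K$-junta by deleting a lex-final segment of one block $B_n(P)$ with $P\subseteq[K]$, and then at most $K$ further cells.
\end{defi}

The number of choices for the junta and for $P$ is bounded independently of $n$. So, up to $K$ cells, these downsets form boundedly many one-parameter families.

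\begin{thm}\label{thm:structure}
There is $K=K(r,s)$ such that for all $n\ge r$ and $0\le e\le\binom nr$, some optimal downset is $K$-lex style.
\end{thm}

For most $e$ we can say much more. Put $\Delta(n,e)=f(n,e)-i_s(\cP(n,e))\ge0$.

\begin{thm}\label{thm:lex}
There is $K=K(r,s)$ such that the following hold for $n\ge K$.
\begin{enumerate}[(a)]
\item If $e\ge Kn^{s-1}$ then $\Delta(n,e)\le1$. If also $s=2$, then some optimal downset is a lex initial segment with at most one cell deleted.
\item If $e\ge Kn^{s-2}$ then $\Delta(n,e)\le K$.
\item If $Kn^j\le e\le\binom{n-r+j+1}{j+1}$ for an integer $0\le j\le s-2$, then $\Delta(n,e)=0$.
\end{enumerate}
\end{thm}

In graph terms, (a) says that among $n$-vertex graphs with at least $e\ge Kn$ copies of $K_r$, the number of independent sets is maximized by a lex graph with at most one edge deleted.

For $q\ge1$, let $g_q(m)$ be the sum of $2^{\min X}$ over the first $m$ of the $q$-subsets $X$ of $\{0,1,2,\dots\}$ in colex order. Put $e_k=\sum_{a=d+1}^k\binom{a-1}d\binom{n-a}{s-1}$.

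\begin{thm}\label{thm:formula}
There is $K=K(r,s)$ with the following property. Suppose $Kn^{s-1}\le e\le\binom nr-Kn^d$, and let $k$ be least with $e_k\ge e$. Then
\[
f(n,e)=2^{n-k}+\sum_{j<s}\left[\binom nj-\binom{n-k}j\right]+\max\sum_i g_{s-1}(u_i).
\]
The maximum is over integers $u_0\ge u_1\ge\dots\ge u_{k-d-1}\ge0$ with $\sum_iu_i\binom{k-1-i}d\le e_k-e$, and it is attained with $u_1+u_2+\dots\le K$.
\end{thm}

\begin{rmk}
The hypergraph $\cP(n,e)$ corresponds to the best sequence with $u_1=0$. If $e_k-e=\binom{k-1}d+\binom{k-2}d$, the sequence $(1,1,0,\dots)$ does better, so the $1$ in Theorem~\ref{thm:lex}(a) cannot be removed.

For $s=3$, a correction by one cell is not always enough. Take $u_0=\binom x2\ge1$ and $e_k-e=u_0\binom{k-1}d+\binom{k-2}d+\binom{k-3}d$. Then $(u_0,1,1,0,\dots)$ beats every admissible sequence with $u_1+u_2+\dots\le1$.
\end{rmk}

Theorem~\ref{thm:lex}(b) proves \eqref{eq:conj} for $Kn^{s-2}\le e\le\binom nr$, since $i_s\ge n$ always. The next theorem shows that this lower bound on $e$ has the right order.

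\begin{thm}\label{thm:counter}
For each integer $j$ with $\max(0,2s-r-1)\le j\le s-2$ there is $e=e(n)=\Theta(n^j)$ such that
\[
\liminf_{n\to\infty}\frac{f(n,e)}{i_s(\cP(n,e))}>1 .
\]
For $j=s-2$ the left side can be taken to be at least $2(r-s+4)/9$.
\end{thm}

\section{Counting $s$-independent Sets in Shifted $r$-graphs}\label{sec:counting}

The \emph{space} of a cell $A$ is $S(A)=\binom{a_1-1}d$, the number of $r$-sets whose $s$ largest elements form $A$. Its \emph{cost} $C(A)$ is the number of sets $I$ with $E_0(I)=[d]\cup A$. We extend both additively to sets of cells. Then $|\cH(D)|=S(D)$, and Lemma~\ref{lem:KR} gives
\begin{equation}\label{eq:count}
i_s(\cH(D))=2^n-C(D)=\sum_{j<s}\binom nj+C(B_n\setminus D).
\end{equation}
A downset is therefore optimal exactly when it has least cost among downsets of space at least $e$. The downset of $\cP(n,e)$ is the shortest lex initial segment of $B_n$ with space at least $e$. We call it $D_e$.

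The case $e=0$ is trivial, so assume $e\ge1$. Every downset of space at least $e$ then contains the first cell $\{d+1,\dots,r\}$, and the cost of this cell plays no part in any comparison.

\begin{lem}\label{lem:cost}
Let $A$ be a cell other than the first, and let $c$ be largest with $[c]\subseteq[d]\cup A$. Then $C(A)=\alpha(A)2^{n-a_s}$, where $\alpha(A)=\binom cd$. In particular $1\le\alpha(A)\le W$, and $\alpha(A)=1$ if $a_1>d+1$.
\end{lem}

\begin{proof}
We have $E_0(I)=[d]\cup A$ if and only if $I_s$ is obtained from $[d]\cup A$ by deleting $d$ elements of $[c]$. Since $c<r$, each such $I_s$ has height $a_s$, and so arises from $2^{n-a_s}$ sets $I$.
\end{proof}

Let $|P|=p<s$ and $q=s-p$. The \emph{reflection} $P\cup X\mapsto\{n-x:x\in X\}$ identifies $B_n(P)$ with the $q$-subsets of $\{0,\dots,N-1\}$, where $N=n-\max([d]\cup P)$. Under this map upsets become shifted $q$-graphs, and lex-final segments become colex initial segments. A reflected cell $X$ has cost $\alpha(X)2^{\min X}$.

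If $P\neq\emptyset$, space is constant on the block. Call the block \emph{initial} if $P=\{d+1,\dots,d+p\}$, allowing $p=0$. On a block that is not initial, $\alpha$ is constant. On an initial block $\alpha\ge\beta:=\binom{d+p}d$, with equality for reflected cells that avoid $N-1$.

\section{Counting Cliques}\label{sec:cliques}

In this section the vertices are $0,1,2,\dots$. For a $q$-graph $F$, let $\cl(F)$ be the number of cliques with at least $q$ vertices, and let $\gamma(F)=\sum_{X\in F}2^{\min X}$. If $F$ is shifted, a set is a clique exactly when its $q$ largest elements form an edge, so $\cl(F)=\gamma(F)$.

The Kruskal--Katona theorem says that among $q$-graphs with $m$ edges, the colex initial segment has the most cliques of each size. Hence
\begin{equation}\label{eq:KK}
\cl(F)\le g_q(|F|)\qquad\text{for every $q$-graph }F.
\end{equation}

Now let $q\ge2$. \emph{Layer $y$} of $F$ consists of the edges of height $y$. Deleting $y$ from these edges gives the \emph{link} of the layer. If $F$ is shifted, its \emph{clique number} $z$ is the largest integer such that $F$ contains all $q$-subsets of $\{0,\dots,z-1\}$. Its \emph{overhang} is the union of the layers $y>z$.

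We use three simple facts. The nonempty layers of a shifted $q$-graph are consecutive. A shifted $q$-graph with $b$ edges uses only vertices less than $b+q$. Finally,
\begin{equation}\label{eq:layer}
g_q\left(\tbinom zq+m\right)=g_q\left(\tbinom zq\right)+g_{q-1}(m)\qquad\text{for }0\le m\le\tbinom z{q-1}.
\end{equation}

\begin{lem}\label{lem:window}
Fix $q\ge1$ and $\delta>0$, and let $u$ be sufficiently large. Suppose that $v\ge\delta u$ and $u\ge\binom{h+q}q$, where $h\ge0$. Suppose also that $m\ge\binom{h+q}q$ or $u\ge\binom{h+q+1}{q+1}$. Then
\[
g_q(m+v)-g_q(m)\ge2^hu^2 .
\]
\end{lem}

\begin{proof}
Put $H=h+\lceil2\log_2u\rceil$. Then $H=O(u^{1/q})$, so both $\binom{H+q-1}{q-1}$ and $\binom{H+q}q-\binom{h+q}q$ are $o(u)$. If $u\ge\binom{h+q+1}{q+1}$, then even $\binom{H+q}q=o(u)$. In either case
\[
v\ge\tbinom{H+q-1}{q-1}\qquad\text{and}\qquad m+v\ge\tbinom{H+q}q .
\]
It suffices to find a set with minimum at least $H$ in one of the colex positions $m+1,\dots,m+v$.

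Let $X$ be the set in position $m+1$, and suppose $x_1<H$. Take the largest $i$ with $x_i<H+i-1$, and replace $x_1,\dots,x_i$ by $H,\dots,H+i-1$. This gives a later set $X'$ with minimum $H$. If $i<q$, there are at most $\binom{H+i}i\le v$ sets from $X$ to $X'$ inclusive. If $i=q$, then $X'$ is in position $\binom{H+q}q\le m+v$.
\end{proof}

\begin{lem}\label{lem:three}
The following inequalities hold.
\begin{enumerate}[(i)]
\item If $a,b\ge1$, then $g_q(a)+g_q(b)\le g_q(a+b-1)+1$.
\item If $T=\binom zq$ and $a,b<T<a+b$, then $g_q(a)+g_q(b)\le g_q(T)+g_q(a+b-T-1)$.
\item If $q\ge2$, then $g_q(m+b)\ge g_q(m)+\min\{g_{q-1}(b),\,b+g_q(m)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), glue two colex $q$-graphs along one edge and apply \eqref{eq:KK}.

For (ii), assume $a\ge b$ and use downward induction on $a$. Let $F\supseteq G$ be the colex $q$-graphs with $a$ and $b$ edges, on a common set of $z$ vertices. Some permuted copy of $G$ is not contained in $F$. So we may apply transpositions to $G$ one at a time, stopping as soon as $G\not\subseteq F$. We have
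\[
\cl(F)+\cl(G)\le\cl(F\cup G)+\cl(F\cap G).
\]
If $|F\cup G|<T$, we finish by \eqref{eq:KK} and induction.

Otherwise $F\cup G$ is complete. Let $\tau$ be the last transposition used, and take $X\in G\setminus F$. Then $\tau X\notin G$ and $|X\cup\tau X|=q+1$. The $2^{z-q-1}$ supersets of $X\cup\tau X$ are cliques of $F\cup G$, but not of $F$ or of $G$. Therefore
\[
g_q(a)+g_q(b)\le g_q(T)+g_q(a+b-T)-2^{z-q-1}.
\]
Since $a+b-T<T$, the last term of the sum $g_q(a+b-T)$ is at most $2^{z-q-1}$. This proves (ii).

For (iii), take the colex $q$-graph $F$ with $m$ edges, and add a new vertex whose link is the colex $(q-1)$-graph $\Lambda$ with $b$ edges. The $q$-cliques of $\Lambda$ form a colex initial segment. If this segment is contained in $F$, the new vertex creates $g_{q-1}(b)$ cliques. Otherwise it contains $F$, and the new vertex creates $b+g_q(m)$ cliques. Now apply \eqref{eq:KK}.
\end{proof}

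\begin{prop}\label{prop:one}
Let $q\ge2$ and let $F$ be a shifted $q$-graph with nonempty overhang. Then
\[
\gamma(F)\le g_q(|F|-1)+1 .
\]
If $q=2$ and the overhang has at least two edges, then $\gamma(F)\le g_2(|F|-1)$.
\end{prop}

\begin{proof}
We prove the first statement by induction on $|F|$, for all $q$ at once. Let $z$ be the clique number, and let $y>z$ be the last nonempty layer. Let $\Lambda$ be the link of that layer, and let $F^-$ be $F$ with that layer removed. Put $b=|\Lambda|$ and $m=|F^-|$. Then $\gamma(F)=\gamma(F^-)+\gamma(\Lambda)$.

Since $\{z-q+1,\dots,z\}\notin F$, we have $\{z-q+1,\dots,z-1\}\notin\Lambda$. Every $q$-clique of $\Lambda$ is an edge of $F^-$, and the edge $\{z-q,\dots,z-1\}$ is not such a clique. Hence
\begin{equation}\label{eq:link}
\gamma(\Lambda)\le\min\{g_{q-1}(b),\,b+g_q(m-1)\}.
\end{equation}

If $y\ge z+2$, then $\gamma(F^-)\le g_q(m-1)+1$ by induction. We finish by \eqref{eq:link} and Lemma~\ref{lem:three}(iii).

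Suppose next that $y=z+1$ and that $\Lambda$ uses the vertex $z$. Then $q\ge3$. The clique number of $\Lambda$ is at most $z-1$, so $\Lambda$ has nonempty overhang. By induction and \eqref{eq:link},
\[
\gamma(\Lambda)-1\le\min\{g_{q-1}(b-1),\,b-1+g_q(m)\}.
\]
Again Lemma~\ref{lem:three}(iii) finishes the proof.

In the remaining case $\Lambda$ is contained in the link of layer $z$, which has $a<T:=\binom z{q-1}$ edges. We have $\gamma(F)\le g_q(\binom zq)+g_{q-1}(a)+g_{q-1}(b)$. If $a+b-1\le T$, apply Lemma~\ref{lem:three}(i) and \eqref{eq:layer}. Otherwise apply Lemma~\ref{lem:three}(ii) and use \eqref{eq:layer} twice.

For the second statement, let layers $z,z+1,\dots$ have sizes $u_0\ge u_1\ge\cdots$, where $u_0<z$. The layers up to $z$ form a colex graph, and the next colex edge contributes $2^{u_0}$ to $g_2$. If $u_1\ge2$, this exceeds the contribution $2^{u_1}-1$ of layer $z+1$ to $\gamma(F)$. If $u_1=1$, then $u_2=1$, and it is at least the joint contribution of layers $z+1$ and $z+2$. In both cases we have saved an edge. Each remaining layer has $b<z$ edges and contributes $2^b-1$. By Lemma~\ref{lem:three}(iii), the next $b$ colex edges contribute at least as much.
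\end{proof}

\section{Local Moves}\label{sec:moves}

We will prove Theorems~\ref{thm:structure}--\ref{thm:formula} by contradiction, using a sequence of pairs $(n,e)$ with $n\to\infty$ and an optimal downset $D$ for each pair. We pass to subsequences freely, so any nonnegative integer parameter may be assumed either constant or tending to infinity. Asymptotic notation refers to this sequence.

\subsection{Limits of Downsets}\label{sub:limits}

Consider any sequence of downsets $G$ of $q$-subsets of $\{a,\dots,n\}$, with $a$ and $q$ fixed and $n\to\infty$. Along a subsequence, the membership of each fixed set is eventually constant. This defines a \emph{limit} $J$, a downset of $q$-subsets of $\{a,a+1,\dots\}$. Write $J_n$ for its restriction to $\{a,\dots,n\}$.

By Dickson's lemma \cite{Dickson}, every antichain in $\mathbb N^q$ is finite. So $J$ has finitely many minimal non-members, all contained in some $[K_0]$. This has the following consequences.
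\begin{itemize}
\item Membership of $A$ in $J$ depends only on $A\cap[K_0]$. If $J$ has a non-member, then every member has least element at most $K_0$.
\item Eventually $G\subseteq J_n$, and the least height in $J_n\setminus G$ tends to infinity.
\end{itemize}
Give a set of height $h$ the weight $2^{-h}$, and write $\mu$ for total weight. The sets of height at least $L$ have total weight at most $\sum_{h\ge L}h^{q-1}2^{-h}$, which tends to $0$ with $L\to\infty$. In particular $\mu(J_n\setminus G)=o(1)$.

Call $J$ \emph{lex} if no non-member precedes a member in lex order. Our first move improves any limit that is not lex.

\begin{lem}\label{lem:move}
Suppose $J$ is not lex. Let $X$ be its first non-member in lex order, and let $R$ be the set of members of $J_n$ after $X$. Fix a positive integer $b$, and let $T$ consist of the $b|R|$ consecutive $q$-subsets of $\{a,\dots,n\}$ in lex order that start with $X$. Then there is $\varepsilon>0$ such that, for large $n$, every set in $T$ has least element $x_1$ and
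\[
\mu(T)\le\mu(R)-\varepsilon .
\]
\end{lem}

Note that $(J_n\setminus R)\cup T$ is a lex initial segment, and that this union is disjoint.

\begin{proof}
The set $X$ is a minimal non-member, so $X\subseteq[K_0]$. Among the members $A$ of $J$ after $X$, choose one for which $Y=A\cap[K_0]$ has least size $\ell$. Then $\ell\ge1$ and $|R|=O(n^{q-\ell})$.

Every set with prefix $Y$ lies in $J$, so $Y$ is not a prefix of $X$. Let $i\le\ell$ be the first index with $y_i\ne x_i$. Then $y_i>x_i$. Put
\[
Y'=\{x_1,\dots,x_{i-1}\}\cup\{x_i+1,\dots,x_i+\ell-i+1\}\comple Y .
\]
Every set with prefix $Y'$ lies in $J$ and comes after $X$. If $x_\ell\le\max Y'$, then $\{x_1,\dots,x_\ell\}\comple Y'$, which would put $X$ in $J$. Hence $x_\ell>\max Y'$. This forces $i<\ell$, so $\ell\ge2$.

Consider the sets with a fixed prefix of size $\ell$ and height $x$. There are $(1+o(1))\binom n{q-\ell}$ of them. Their total weight is $2^{-n}$ times the number of subsets of $\{x+1,\dots,n\}$ of size at least $q-\ell$. It is therefore at most $2^{-x}$, and tends to $2^{-x}$. Using the prefix $Y'$, we get $\mu(R)\ge2^{1-x_\ell}-o(1)$.

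On the other hand, for some constant $L$ every set in $T$ has a prefix $\{x_1,\dots,x_{\ell-1},x\}$ with $x_\ell\le x\le x_\ell+L$. Thus $\mu(T)\le2^{1-x_\ell}-2^{-x_\ell-L}$.
\end{proof}

From now on $J$ is the limit of the optimal downsets $D$, and $F=J_n\setminus D$. By Lemma~\ref{lem:cost},
\begin{equation}\label{eq:small}
C(F)=o(2^n).
\end{equation}
By optimality, no upset of $J_n$ has space at most $S(F)$ and cost greater than $C(F)$.

\subsection{Moves Within a Block}

\begin{prop}\label{prop:overhang}
Suppose $J_n$ is an initial block with prefix of size $p$, and $q=s-p\ge2$. Regard $F$ as a shifted $q$-graph on $\{0,\dots,N-1\}$ by reflection, and let $z$ be its clique number. Then $N-z\to\infty$, and the overhang of $F$ has bounded size.
\end{prop}

\begin{proof}
The cells of $F$ have heights tending to infinity, so $N-z\to\infty$. Let $U$ be the overhang, put $F^0=F\setminus U$, and suppose that $u=|U|\to\infty$.

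The space $w_y$ of a cell in layer $y$ is $1$ if $p\ge1$, and $\binom{n-1-y}d$ if $p=0$. It is nonincreasing in $y$, and $w_y=(1+o(1))w_z$ when $y=z+O(1)$.

\medskip\noindent\emph{Step 1: trading the overhang for a colex segment.}
We claim that $S(U)=\Omega(uw_z)$. Given an edge of $U$ whose elements greater than $z$ are $z+j_1<\dots<z+j_l$, replace each $j_i$ by $i+\lfloor(j_i-i)/2\rfloor$. The result is an edge of $U$ in a layer at most $z+q+(N-z)/2$, so its space is $\Omega(w_z)$. This map is at most $2^q$-to-one, and the claim follows.

Put $v=\lfloor S(U)/w_z\rfloor$, so that $\delta u\le v\le u$ for a fixed $\delta>0$. The colex segment with $|F^0|+v$ edges has space at most $S(F)$ and cost at least $\beta g_q(|F^0|+v)$. Also $C(F)\le\beta g_q(|F^0|)+W\gamma(U)$. Optimality therefore gives
\begin{equation}\label{eq:trade}
\Gamma:=g_q(|F^0|+v)-g_q(|F^0|)\le W\gamma(U).
\end{equation}

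\medskip\noindent\emph{Step 2: $\gamma(U)=\Omega(2^z)$.}
Let $h$ be the largest minimum of an edge of $U$. Then $h\le z-q$ and $\gamma(U)\le2^hu$. The links of layers $z$ and $z+1$ contain all $(q-1)$-subsets of $\{0,\dots,h+q-2\}$. So both $u$ and the size $m$ of layer $z$ are at least $\binom{h+q-1}{q-1}$.

If $m+v\le\binom z{q-1}$, then \eqref{eq:layer} and Lemma~\ref{lem:window} give $\Gamma\ge2^hu^2$, contrary to \eqref{eq:trade}. So the $v$ added sets include the last set $\{z-q+1,\dots,z\}$ of layer $z$. Thus $\Gamma\ge2^{z-q+1}$, and $\gamma(U)=\Omega(2^z)$ by \eqref{eq:trade}.

\medskip\noindent\emph{Step 3: only boundedly many layers matter.}
Put $\lambda=u/(z+1)^{q-1}$. Let $z+\sigma$ be the last layer of $U$ containing an edge with minimum at least $z/2$, with $\sigma=0$ if there is none. Each of the layers $z+1,\dots,z+\sigma$ has at least $\binom{\lceil z/2\rceil+q-1}{q-1}$ edges, so $\sigma=O(\lambda)$. For $i\ge z/2$, at most $(z+\sigma-i)^{q-1}$ edges of $U$ have minimum $i$. Hence
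\[
\gamma(U)\le2^{z/2}u+\sum_{0\le i\le z}2^i(z+\sigma-i)^{q-1}=O\big(2^z(1+\lambda)^q\big).
\]

Suppose $\lambda\to\infty$, and put $\ell=\lfloor\lambda^{1/(2q)}\rfloor$. The complete layers $z,\dots,z+\ell$ contain at most $(\ell+1)^q(z+1)^{q-1}=o(v)$ sets in all. So the added sets include the last set of layer $z+\ell$, and $\Gamma\ge2^{z+\ell-q+1}$. This contradicts \eqref{eq:trade}. Therefore $\lambda$ is bounded. It follows that $z\to\infty$, and we may take $\sigma$ to be constant.

\medskip\noindent\emph{Step 4: a second limit.}
Put $M=z+\sigma+1$, and let $F^1$ consist of the layers of $F$ before $M$. Then
\[
\gamma(F\setminus F^1)\le2^{z/2}u=o(2^M).
\]
Relabel each vertex $y<M$ as $M-y\in[M]$. Since $M<N$, the cost of a set of cells on these vertices is $\beta2^M$ times its weight $\mu$. The complement of $F^1$ in $\binom{[M]}q$ is a downset. Let $J'$ be the limit of these downsets.

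The set $\{z-q+1,\dots,z\}\notin F$ has become $\{\sigma+1,\dots,\sigma+q\}$, so this is a member of $J'$. The edges of $U\cap F^1$ now have least element at most $\sigma$, and by Step~2 they have total weight $\Omega(1)$. One of them therefore has bounded height, and gives a non-member of $J'$ with least element at most $\sigma$. So $J'$ is not lex.

Apply Lemma~\ref{lem:move} to $J'$ with $b=2$. All sets in $R\cup T$ have bounded least element. They thus come from layers $z+O(1)$, and so $S(T)\ge S(R)$. Let $F^2$ be the complement of $(J'_M\setminus R)\cup T$ in $\binom{[M]}q$. In the original labels $F^2$ is a colex initial segment. It satisfies $S(F^2)\le S(F^1)\le S(F)$ and
\[
C(F^2)\ge C(F^1)+(\varepsilon-o(1))\beta2^M>C(F).
\]
This contradicts optimality.
\end{proof}

\subsection{Moves Between Blocks}

For $Q\subseteq\{d+1,\dots,K_0\}$ with $|Q|\le s$, let $\widehat Q$ be the union of $Q$ with the last $s-|Q|$ vertices of $[n]$. For large $n$, every maximal cell of $J_n$ has this form. The order relations among these cells do not depend on $n$. Call $Q$ a \emph{generator} if $\widehat Q$ is maximal in $J_n$. Let $p$ be the largest size of a generator, and put $q=s-p$.

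Each generator's maximal cell lies above whole blocks with prefixes of size $p$, so $J_n$ is a union of such blocks. If $P$ is a generator of size $p$, then $B_n(P)$ is an upset of $J_n$. Indeed, suppose a cell of $J_n$ is above a cell of this block and below $\widehat Q$, where $Q$ is a generator. Then $\widehat P\comple\widehat Q$, so $Q=P$ and the cell has prefix $P$. If this block is initial, it is all of $J_n$, since $P$ is then below every prefix of size $p$.

\begin{prop}\label{prop:structure}
Along a subsequence there is an optimal downset $D^*\setminus V$ of the following form. The downset $D^*$ is obtained from $J_n$ by deleting a lex-final segment of $B_n(P)$, for a generator $P$ of size $p$, and both $|V|$ and $C(V)$ are bounded. If $J_n$ is an initial block with $p\ge1$, we may take $V=\emptyset$.
\end{prop}

\begin{proof}
\emph{Case 1: $J_n$ is an initial block.} If $q\le1$, the block is a chain and we take $D^*=D$. Let $q\ge2$. By Proposition~\ref{prop:overhang} the overhang $U$ is bounded. So layer $N-1$ of $F$ is empty, and $C(F)=\beta\gamma(F)$. If $p\ge1$, space is constant on the block, and by \eqref{eq:KK} we may replace $F$ by the colex segment of the same size.

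Let $p=0$. The links of the layers of $U$ use only a bounded initial set of vertices, so $C(U)$ is bounded. If layer $z$ has bounded size, its cost is bounded too, and we let $V$ be its union with $U$. Otherwise, replace the link of layer $z$ by the colex segment of the same size. This preserves space and does not lower cost. The family stays shifted, because the new link contains all $(q-1)$-subsets of any fixed initial set of vertices. Now take $V=U$.

\medskip\noindent\emph{Case 2: $J_n$ is not an initial block.} Then $p\ge1$ and the spaces of cells of $J_n$ are bounded. For each generator $P$ of size $p$, both space and $\alpha$ are constant on $B_n(P)$. This block is an upset of cost $\Omega(2^n)$, so optimality and \eqref{eq:small} give
\begin{equation}\label{eq:fits}
S(F)<S(B_n(P)).
\end{equation}

Suppose a cell of $F$ has height $n-h$ and lies below $\widehat Q$, where $Q$ is a generator. Since $n-h\to\infty$, we have $|Q|<s$. As $F$ is an upset of $J_n$,
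\begin{equation}\label{eq:up}
Q\cup X\in F\quad\text{for every $(s-|Q|)$-subset $X$ of the last $h+s-|Q|$ vertices.}
\end{equation}
In particular $|F|>h$. So if $|F|$ is bounded, then $C(F)$ is bounded, and we take $D^*=J_n$ and $V=F$. By \eqref{eq:fits}, this covers the case $q=0$.

Now suppose that $|F|\to\infty$ and $q\ge1$. Among the generators of size $p$, choose $P$ so that $F\cap B_n(P)$ contains a cell of least possible height. If all these intersections are empty, choose any of them. Put
\[
V=F\setminus B_n(P),\qquad u=|V|,\qquad m=|F\cap B_n(P)| .
\]
If $V\ne\emptyset$, let $A\in V$ have least height $n-h$, so that $C(V)\le W2^hu$. The cells with the same prefix of size $p$ as $A$, and with their remaining elements among the last $h+q$ vertices, all lie in $V$. Thus $u\ge\binom{h+q}q$.

Let $Q$ be a generator with $A\comple\widehat Q$. If $|Q|<p$, the cells in \eqref{eq:up} lie outside $B_n(P)$, and so $u\ge\binom{h+q+1}{q+1}$. If $|Q|=p$, then by \eqref{eq:up} and the choice of $P$, the set $F\cap B_n(P)$ has a cell of height at most $n-h$. In this case $m\ge\binom{h+q}q$.

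Suppose $u\to\infty$. Let $w$ be the space of a cell of $B_n(P)$, and put $v=\lfloor S(V)/w\rfloor=\Omega(u)$. By \eqref{eq:fits} the block has a lex-final segment with $m+v$ cells. This is an upset of $J_n$ with space at most $S(F)$. By \eqref{eq:KK} and Lemma~\ref{lem:window}, its cost exceeds $C(F)$ by at least
\[
g_q(m+v)-g_q(m)-W2^hu\ge2^hu(u-W)>0,
\]
a contradiction. Hence $u$, $h$ and $C(V)$ are bounded, and $m\to\infty$.

Replace $F\cap B_n(P)$ by the lex-final segment with $m$ cells. This preserves space and does not lower cost. It remains to check that we still have an upset. The part of $V$ in any one block with prefix of size $p$ reflects to a shifted $q$-graph with at most $u$ edges. So each cell of $V$, and each cell above one, has its last $q$ elements among the last $u+q$ vertices. For large $m$, the final segment contains all such cells of $B_n(P)$.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}

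If one of the assertions fails for every $K$, we obtain a sequence of counterexamples with $K\to\infty$. In each case $n\to\infty$; for Theorem~\ref{thm:structure} this is because every downset of $B_n$ is a $K$-junta when $n\le K$. We use the notation of Section~\ref{sec:moves}. Note that if all generators have size at least $p_0\ge1$, then
\begin{equation}\label{eq:size}
e\le S(J_n)=O(n^{s-p_0}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The optimal downset in Proposition~\ref{prop:structure} is $K$-lex style for every $K\ge\max(K_0,|V|)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
(a) Here $e/n^{s-1}\to\infty$, so $J_n=B_n$ by \eqref{eq:size}. By Proposition~\ref{prop:overhang}, the overhang $U$ of $F$ has bounded size $u$, and hence $C(F)=\gamma(F)$. Put $m_0=|B_n\setminus D_e|$. This is the largest length of a colex segment of space at most $\binom nr-e$. By \eqref{eq:count},
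\[
\Delta(n,e)\le\gamma(F)-g_s(m_0).
\]

If $u=0$, the colex segment with $|F|$ edges has the same space as $F$. So $|F|\le m_0$, and $\Delta(n,e)=0$ by \eqref{eq:KK}. If $u\ge1$, the colex segment with $|F|-1$ edges has space at most
\[
S(F\setminus U)+(u-1)w_z<S(F\setminus U)+uw_{z+u}\le S(F),
\]
because $u$ is bounded and $w_{z+u}/w_z\to1$. So $|F|-1\le m_0$, and Proposition~\ref{prop:one} gives $\Delta(n,e)\le1$.

Now let $s=2$. If $u\ge2$, the same proposition gives $\Delta(n,e)=0$. So $D_e$ is optimal unless $u=1$. In that case $F\setminus U$ is a colex graph, and $D$ is a lex initial segment with one cell deleted.

\medskip
(b) Here $e/n^{s-2}\to\infty$, so by \eqref{eq:size} some generator has size at most $1$. Thus $J$ contains every cell with least element $d+1$.

Suppose $J$ is not lex, and apply Lemma~\ref{lem:move} with $b=\binom{K_0}d$. Each cell of $R$ has space at most $b$, so $S(T)\ge S(R)$. The cells of $T$ have least element greater than $d+1$, so
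\[
C(T)=2^n\mu(T)\le C(R)-\varepsilon2^n .
\]
By \eqref{eq:small}, the downset $(J_n\setminus R)\cup T$ is cheaper than $D$, and it has space at least $e$. This is impossible, so $J$ is lex.

The block $B_n(P)$ of Proposition~\ref{prop:structure} is then the last block of $J_n$ with prefix of size $p$. Otherwise $J_n$ would contain the next block, whose prefix is $P$ with its largest element increased by one, and $\widehat P$ would not be maximal. So $D^*$ is a lex initial segment of space at least $e$, and it contains $D_e$. Therefore
\[
\Delta(n,e)=C(D_e)-C(D^*\setminus V)\le C(V)=O(1).
\]

\medskip
(c) We may assume that $j$ is constant, and then $e/n^j\to\infty$. By \eqref{eq:size} some generator has size at most $s-j-1$. So $J_n$ contains the initial block with prefix $\{d+1,\dots,r-j-1\}$. This block is a downset of space $\binom{n-r+j+1}{j+1}\ge e$. Any further member of $J$ would add cost $\Omega(2^n)$, and by \eqref{eq:small} the block would then be cheaper than $D$. Hence $J_n$ is this block. By the last sentence of Proposition~\ref{prop:structure}, some lex initial segment is optimal, so $\Delta(n,e)=0$.
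\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Continue with the notation of part (a) above. Every cell has space at most $n^d$, and $(\binom nr-e)/n^d\to\infty$, so $m_0\to\infty$. Since $\gamma(F)\ge m_0$ and $U$ is bounded, we have $z\to\infty$.

Every cell of $D$ has least element at most $n-z$, so $k\le n-z$. If $k<n-z$, then the complete $s$-graph on $\{0,\dots,z\}$ has space at most $\binom nr-e$. Its cost is at least $\gamma(F\setminus U)+2^{z-s+1}$. This exceeds $\gamma(F)$, because $\gamma(U)$ is bounded. Hence $z=n-k$.

Let $u_i$ be the size of layer $z+i$. The links of the layers of $U$ lie inside $\{0,\dots,z-1\}$, so shiftedness gives $u_0\ge u_1\ge\cdots$. The sum $u_1+u_2+\cdots=|U|$ is bounded. The condition $S(D)\ge e$ says precisely that $\sum_iu_i\binom{k-1-i}d\le e_k-e$. Applying \eqref{eq:KK} to each link, we get
\[
C(F)=\gamma(F)\le2^z-\sum_{j<s}\binom zj+\sum_ig_{s-1}(u_i).
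\]

Conversely, any admissible sequence has $u_0<\binom z{s-1}$, since $e>e_{k-1}$. Take the complete $s$-graph on $\{0,\dots,z-1\}$, and give layer $z+i$ the colex link of size $u_i$ for each $i$. The result is shifted, has space at most $\binom nr-e$, and has cost at least the right side above. The formula now follows from \eqref{eq:count}.
\end{proof}

\section{Persistent Exceptions}\label{sec:exceptions}

The counterexamples to \eqref{eq:conj} are among Frankl's intersecting families \cite{Frankl}. For $(r,s)=(3,2)$ the construction is the complete $3$-graph on four vertices, which is one of the persistent exceptions of \cite{KR}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $c=r-j-1$, so that $d+1\le c\le2d$. Let $\cH$ consist of the $r$-sets with at least $c+1$ elements in $[c+2]$. It has
\[
e=(c+2)\binom{n-c-2}j+\binom{n-c-2}{j-1}
\]
edges. Write $\rho_i=2^{-c}\binom ci$ and $\rho=\sum_{i<c-d}\rho_i$.

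A set with at most $c-d$ elements in $[c+2]$ meets each edge of $\cH$ in at most $c-d+j=s-1$ vertices. Therefore
\[
2^{-n}f(n,e)\ge\rho+\tfrac14(\rho_{c-d}-\rho_{c-d-1})=\rho+\frac{2d+1-c}{4(d+1)}\,\rho_{c-d}.
\]

The $r$-sets that contain $[c]$ and at least one of $c+1,\dots,2c+2$ form an initial segment of the order defining $\cP(n,e)$. Their number is
\[
\sum_{x=c+1}^{2c+2}\binom{n-x}j\le\binom{n-c-1}j+(c+1)\binom{n-c-2}j=e,
\]
so they are all edges of $\cP(n,e)$.

Let $I$ be $s$-independent in $\cP(n,e)$ with $|I|\ge2c+2+j$. Then $I$ has at most $c-d$ elements in each set $[c]\cup\{x\}$ with $c<x\le2c+2$. Otherwise, adding $j$ elements of $I\setminus[2c+2]$ to that set would give an edge meeting $I$ in at least $s$ vertices. Hence
\[
2^{-n}i_s(\cP(n,e))\le\rho+2^{-c-2}\rho_{c-d}+o(1).
\]
Since $2d+1-c\ge1$ and $2^c>d+1$, the first assertion follows. For $j=s-2$ we have $c=d+1$, and the ratio of the two bounds tends to
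\[
\frac{(d+4)/4}{1+c2^{-c-2}}\ge\frac{2(d+4)}9 .\qedhere
\]
\end{proof}

\section{Conclusion}

The picture found by Keough and Radcliffe for $(r,s)=(3,2)$ extends to every $2\le s<r$: optimal downsets are lex segments up to bounded modifications at the two ends of the ground set. Their conjecture holds with a bounded additive error once $e\ge Kn^{s-2}$, and it can fail by a constant factor when $e$ has order $n^{s-2}$.

Two questions remain. The first is to find explicit, and preferably sharp, values of $K$. The second concerns $e=\Theta(n^j)$ with $0\le j\le s-2$. In these ranges Theorem~\ref{thm:structure} leaves only finitely many juntas to consider, but it does not say which one is optimal for a given $e$.

\end{document}
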